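\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{paragr}{}[section]

\begin{document}

\title{A Short Proof of the Creutz--Silva Mixing Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Creutz and Silva that, for rank one
transformations with restricted growth, mixing is equivalent to uniform
ergodicity of the spacer sequence. Correlations computed inside a column obey
an exact recursion from one column to the next, and at any given time only two
steps of the recursion matter. One estimate for a single step therefore gives
mixing, with no decomposition of the space and no division into cases. The
same argument yields a criterion for mixing without restricted growth.
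\end{abstract}

\section{Introduction}

\begin{paragr}\textbf{Background.}
A rank one transformation is built by repeatedly cutting a column into
subcolumns of equal width, placing spacers on them and stacking them. The first
mixing examples were found by Ornstein \cite{Or72}, who chose the spacers at
random. Adams \cite{Ad98} proved mixing for a class of staircases containing
the classical one. Creutz and Silva \cite{CS01} gave a criterion that covers
both families: under a condition they call restricted growth, mixing holds
exactly when the mean ergodic theorem holds uniformly along the partial sums of
the spacers.
\end{paragr}

\begin{paragr}\textbf{History.}
The proof in \cite{CS01} passes through a stronger property, uniform mixing.
It shows that ergodicity of the spacers can be tested level by level, deduces
uniform mixing along the heights $h_n$, and then follows the sublevels under a
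general power of the transformation in several cases. The converse uses a
second computation with sublevels. Creutz and Silva later removed the growth
condition \cite{CS10}, with a longer argument of the same kind and a condition
called slice-ergodicity.

The most concise account of the mechanism that we know is Ryzhikov's operator
sketch \cite[\S2]{Ry11}, written for Ornstein's spacers. For each time it
divides the space into three regions and approximates the corresponding power
of the transformation by a different average on each. One region consists of
the points that pass through the top of the next column, and the other two are
distinguished by the number of subcolumns crossed. Such a division is also used
for staircases in \cite{DR09}.
\end{paragr}

\begin{paragr}\textbf{Result.}
We prove the criterion of \cite{CS01} (Theorem~\ref{T:main}) directly from the
definitions. Let $\rho_n(t)$ be the correlation of two functions at time $t$,
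counting only the orbit segments that stay within one passage through the
$n$th column. If $h_n\le t<h_{n+1}$, then $\rho_n(t)$ is zero and
$\rho_{n+2}(t)$ is almost the true correlation. So mixing follows once
$\rho_{n+1}-\rho_n$ tends to zero uniformly for functions of mean zero. This
difference is given by an exact formula, which is estimated in a few lines
(Proposition~\ref{P:step}).

The averages that arise are those of the earlier proofs. The saving is that
one inequality holds at all times $t\ge0$. The three regions, the separate
theorems on height sequences and the auxiliary notion of uniform mixing are no
longer needed.

The ingredients have the following sources. The recursion for $\rho_n$ is the
coefficient form of the Riesz product formula for rank one spectra
\cite{Bo93}, \cite{CN94}. Prikhod'ko \cite[\S5]{Pr10} estimates related cyclic
correlations stage by stage for random constructions. Lemma~\ref{L:avg} is a
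version of the usual estimate that discards levels near the ends of a column,
as in \cite{CS01}, \cite{CS10}. What we contribute is the combination of these
with the two-step reduction above. We claim no new idea for the converse. It
joins the argument of Blum and Hanson \cite{BH60} to the lemma on small returns,
both of which appear in Ryzhikov's account \cite[\S2]{Ry26} of Kalikow's
theorem \cite{Ka84}. Each of these ingredients is proved below in the form
used.
\end{paragr}

\begin{paragr}\textbf{Applications.}
The proof gives an explicit bound on correlations, from which uniform mixing
can be read off. In Section~\ref{S:general} we group the terms of the recursion
differently and obtain a criterion with no growth condition, in the spirit of
\cite{CS10}. That section is not needed for the main theorem.
\end{paragr}

\section{Preliminaries}

\begin{paragr}\textbf{Notation.}
Throughout, $T$ is an invertible measure-preserving transformation of a
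probability space $(X,\mu)$, and functions are real valued. We write
$Uf=f\circ T^{-1}$ for the associated unitary operator on $L^2$, and $L^2_0$
for the subspace of functions of mean zero.
\end{paragr}

\begin{paragr}\textbf{Mixing.}
The transformation $T$ is \textbf{mixing} if
$\mu(T^tA\cap B)\to\mu(A)\mu(B)$ as $t\to\infty$ for all measurable $A$ and
$B$. Equivalently, $\langle U^tf,g\rangle\to0$ for all $f\in L^2$ and
$g\in L^2_0$. It is enough to check this on dense subsets of the two spaces.
\end{paragr}

\section{Averages over Dynamical Sequences}

\begin{paragr}\textbf{Uniform Ergodicity.}
We use the terminology of \cite{CS01}. A \textbf{dynamical sequence} is an
array of integers $s_{n,i}$ with $n\ge0$ and $0\le i<r_n$. As in that paper,
$r_n\to\infty$ is a standing assumption. Put
$\bar s_n=\lfloor\frac1{r_n}\sum_i s_{n,i}\rfloor$. For $0\le i<i+k<r_n$, the
\textbf{partial sums} and their centered versions are
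\[
s_{n,i}^{(k)}=s_{n,i}+\dots+s_{n,i+k-1},
\qquad
\widehat s_{n,i}^{(k)}=s_{n,i}^{(k)}-k\bar s_n .
\]
\begin{definition}\label{D:ue}
A dynamical sequence is \textbf{\emph{uniformly ergodic}} with respect to $T$
if
\[
\Big\|\frac1{r_n-k_n}\sum_{i=0}^{r_n-k_n-1}
\chi_B\circ T^{-s_{n,i}^{(k_n)}}-\mu(B)\Big\|_2\to0
\]
whenever $B$ is measurable and the positive integers $k_n$ satisfy
$\limsup k_n/r_n<1$.
\end{definition}
Dividing by $r_n$ instead removes the restriction on $k$. Set
\[
\epsilon_n(g)=\max_{0<k<r_n}
\Big\|\frac1{r_n}\sum_{i=0}^{r_n-k-1}U^{s_{n,i}^{(k)}}g\Big\|_2 .
\]
Since $U$ is unitary, $\epsilon_n(g)$ is unchanged if $s_{n,i}^{(k)}$ is
replaced by $\widehat s_{n,i}^{(k)}$.
\begin{lemma}\label{L:ue}
Uniform ergodicity holds if and only if $\epsilon_n(g)\to0$ for every
$g\in L^2_0$.
\end{lemma}
\begin{proof}
Each $\epsilon_n$ is a seminorm bounded by $\|\cdot\|_2$, so we need only
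consider $g=\chi_B-\mu(B)$. The $k$th norm in $\epsilon_n(g)$ is then $1-k/r_n$
times the corresponding norm in Definition~\ref{D:ue}. This proves ``if''. For
``only if'', fix $0<\theta<1$ and apply the definition to the
$k_n\le\theta r_n$ that gives the largest norm. The indices $k>\theta r_n$ give
norms at most $1-\theta$, so $\limsup\epsilon_n(g)\le1-\theta$. Let
$\theta\to1$.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{The Blum--Hanson Estimate.}
The following form of the argument in \cite{BH60} is used only for the
converse.
\begin{lemma}\label{L:BH}
Let $a_1,\dots,a_q$ be integers, where $q\le r$ and no value occurs more than
$pr$ times. For all $g\in L^2$ and all integers $M\ge1$,
\[
\Big\|\frac1r\sum_{i=1}^qU^{a_i}g\Big\|_2^2
\le 2Mp\,\|g\|_2^2+\sup_{t\ge M}|\langle U^tg,g\rangle| .
\]
\end{lemma}
\begin{proof}
The left side is $r^{-2}\sum_{i,j}\langle U^{|a_i-a_j|}g,g\rangle$. There are
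at most $r^2$ terms, and at most $2Mpr^2$ of them have $|a_i-a_j|<M$.
\end{proof}
\end{paragr}

\section{Rank One Transformations}

\begin{paragr}\textbf{Construction.}
From now on $T$ is the rank one transformation with cuts $r_n\to\infty$ and
\textbf{spacer sequence} $s_{n,i}\ge0$, acting on a probability space. Its
$n$th \textbf{column} $C_n$ consists of disjoint intervals
$I_{n,j}=T^jI_{n,0}$, $0\le j<h_n$, called \textbf{levels}. Their common
measure is $\ell_n\le1/h_n$. To form $C_{n+1}$, cut $C_n$ into $r_n$
subcolumns of equal width, put $s_{n,i}$ new levels on the $i$th, and stack the
results in order. The $i$th subcolumn then begins at height
$c_{n,i}=ih_n+\sum_{z<i}s_{n,z}$, and
\begin{equation}\label{E:cut}
I_{n,j}=\bigcup_{i=0}^{r_n-1}I_{n+1,\,j+c_{n,i}},
\qquad \ell_{n+1}=\frac{\ell_n}{r_n},
\qquad h_{n+1}\ge r_nh_n .
\end{equation}
With $w_n=h_n+\bar s_n\ge h_n$, the distances between subcolumns are
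\begin{equation}\label{E:diff}
c_{n,i+k}-c_{n,i}=kh_n+s_{n,i}^{(k)}=kw_n+\widehat s_{n,i}^{(k)} .
\end{equation}

Let $V_n$ be the linear span of the indicators of the levels of $C_n$. The
columns increase to $X$ and their levels generate the measurable sets, so the
spaces $V_n$ increase and their union is dense in $L^2$. Applying the bounded
projection $g\mapsto g-\ell_0^{-1}(\int g\,d\mu)\chi_{I_{0,0}}$ shows that the
members of mean zero are dense in $L^2_0$.
\end{paragr}

\begin{paragr}\textbf{Restricted Growth.}
The growth condition of \cite{CS01} says that the subcolumns are almost evenly
spaced.
\begin{definition}
The transformation $T$ has \textbf{\emph{restricted growth}} if
$\widehat s_{n,i_n}^{(k_n)}/h_n\to0$ whenever $0\le i_n<i_n+k_n<r_n$ for large
$n$ and $\limsup k_n/r_n<1$.
\end{definition}
Let $d_n$ be the maximum of $|\widehat s_{n,i}^{(k)}|$ over all
$0\le i<i+k<r_n$. Every centered partial sum is a sum of at most two with
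$k\le r_n/2$. Hence restricted growth is equivalent to $d_n/h_n\to0$.
\end{paragr}

\begin{paragr}\label{S:corr}\textbf{Column Correlations.}
Fix $f,g\in V_N$ with $|f|,|g|\le1$, and let $n\ge N$. Write $f_n(j)$ for the
value of $f$ on $I_{n,j}$ if $0\le j<h_n$, and put $f_n(j)=0$ for all other
integers $j$. Define $g_n$ in the same way. Because $T$ moves each level onto
the next,
\begin{equation}\label{E:shift}
U^ef=f_n(j-e)\ \text{ on }I_{n,j}
\qquad\text{if $j$ and $j-e$ lie in $[0,h_n)$,}
\end{equation}
and likewise for $g$. Define the \textbf{column correlation} and the size of
its increment by
\[
\rho_n(t)=\ell_n\sum_{j\in\mathbb Z}f_n(j-t)\,g_n(j),
\qquad
\Delta_n=\sup_{t\ge0}|\rho_{n+1}(t)-\rho_n(t)| .
\]
Note that $\rho_n(t)=0$ for $|t|\ge h_n$. The first lemma reduces mixing to
showing $\Delta_n\to0$, the second computes the increment, and the third
compares sums of column correlations with ergodic sums.

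\begin{lemma}\label{L:two}
If $h_n\le t<h_{n+1}$, then
$|\langle U^tf,g\rangle|\le\Delta_n+\Delta_{n+1}+1/r_{n+1}$.
\end{lemma}
\begin{proof}
Since $\rho_n(t)=0$, we have $|\rho_{n+2}(t)|\le\Delta_n+\Delta_{n+1}$. By
\eqref{E:shift}, $\rho_{n+2}(t)$ is the integral of $(U^tf)g$ over all but the
lowest $t$ levels of $C_{n+2}$. Those $t$ levels have total measure at most
$h_{n+1}/h_{n+2}\le1/r_{n+1}$, and $g$ vanishes outside $C_{n+2}$.
\end{proof}

\begin{lemma}\label{L:rec}
For every $t\ge0$,
\[
\rho_{n+1}(t)-\rho_n(t)
=\frac1{r_n}\sum_{0\le i<i'<r_n}\rho_n\big(t-(c_{n,i'}-c_{n,i})\big).
\]
\end{lemma}
\begin{proof}
As $f$ and $g$ vanish outside $C_n$, \eqref{E:cut} gives
$f_{n+1}(j)=\sum_if_n(j-c_{n,i})$ and $g_{n+1}(j)=\sum_{i'}g_n(j-c_{n,i'})$.
Multiplying out,
\[
\rho_{n+1}(t)=\frac1{r_n}\sum_{i,i'=0}^{r_n-1}\rho_n(t+c_{n,i}-c_{n,i'}).
\]
The terms with $i=i'$ contribute $\rho_n(t)$. Those with $i>i'$ vanish, since
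their argument is at least $h_n$.
\end{proof}

\begin{lemma}\label{L:avg}
Let $m$, $d\ge0$ and $e_1,\dots,e_q$ be integers with $|e_i|\le d$. Then
\[
\Big|\sum_{i=1}^q\rho_n(m-e_i)\Big|
\le\Big\|\sum_{i=1}^qU^{e_i}g\Big\|_2+\frac{4qd}{h_n}.
\]
\end{lemma}
\begin{proof}
Put $G(j)=\sum_ig_n(j-e_i)$. Then
\[
\Big|\sum_i\rho_n(m-e_i)\Big|
=\Big|\ell_n\sum_jf_n(j-m)\,G(j)\Big|
\le\ell_n\sum_{-d\le j<h_n+d}|G(j)| .
\]
For $d\le j<h_n-d$, \eqref{E:shift} shows that $G(j)$ is the value of
$\sum_iU^{e_i}g$ on $I_{n,j}$. These $j$ contribute at most the $L^1$ norm of
that function, hence at most its $L^2$ norm. There are at most $4d$ other
values of $j$, and each contributes at most $q\ell_n\le q/h_n$.
\end{proof}
\end{paragr}

\section{Mixing under Restricted Growth}

\begin{paragr}\textbf{From Uniform Ergodicity to Mixing.}
We keep the notation of \S\ref{S:corr}.
\begin{proposition}\label{P:step}
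If $d_n\le h_n/2$, then $\Delta_n\le3\epsilon_n(g)+12d_n/h_n$.
\end{proposition}
\begin{proof}
Let $t\ge0$, and group the pairs in Lemma~\ref{L:rec} according to $k=i'-i$.
By \eqref{E:diff},
\[
\rho_{n+1}(t)-\rho_n(t)=\sum_{k=1}^{r_n-1}
\Big[\frac1{r_n}\sum_{i=0}^{r_n-k-1}
\rho_n\big(t-kw_n-\widehat s_{n,i}^{(k)}\big)\Big].
\]
The $k$th bracket vanishes unless $|t-kw_n|<h_n+d_n\le\frac32w_n$, which allows
at most three values of $k$. By Lemma~\ref{L:avg}, with $m=t-kw_n$ and
$d=d_n$, each bracket has absolute value at most $\epsilon_n(g)+4d_n/h_n$.
\end{proof}

\begin{theorem}\label{T:suff}
A rank one transformation with restricted growth and a uniformly ergodic spacer
sequence is mixing.
\end{theorem}
\begin{proof}
Let $f,g\in V_N$ be bounded by $1$, with $g$ of mean zero. For large $n$ and
$h_n\le t<h_{n+1}$, Lemma~\ref{L:two} and Proposition~\ref{P:step} give
\begin{equation}\label{E:rate}
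|\langle U^tf,g\rangle|\le3\big(\epsilon_n(g)+\epsilon_{n+1}(g)\big)
+12\Big(\frac{d_n}{h_n}+\frac{d_{n+1}}{h_{n+1}}\Big)+\frac1{r_{n+1}} .
\end{equation}
The right side tends to zero by Lemma~\ref{L:ue}, restricted growth and
$r_n\to\infty$. Scalar multiples of such $f$ and $g$ are dense in $L^2$ and
$L^2_0$ respectively, so $T$ is mixing.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{From Mixing to Uniform Ergodicity.}
This direction needs no growth condition. Define $p_n$ so that $p_nr_n$ is the
largest number of pairs $i<i'$ sharing one value of $c_{n,i'}-c_{n,i}$. The
next statement is a form of the lemma on small returns \cite[\S2]{Ry26}.
\begin{lemma}\label{L:small}
If $T$ is mixing, then $p_n\to0$.
\end{lemma}
\begin{proof}
Let $t_n\ge h_n$ be a value shared by $p_nr_n$ pairs. Fix a level $A$ of some
column $C_N$. For $n\ge N$ and each of these pairs, $T^{t_n}$ maps the part of
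$A$ in subcolumn $i$ of $C_n$ onto the part in subcolumn $i'$. Each part has
measure $\mu(A)/r_n$, and different pairs have different $i'$. Thus
\[
p_n\,\mu(A)\le\mu(T^{t_n}A\cap A)\to\mu(A)^2 .
\]
So $\limsup p_n\le\mu(A)=\ell_N$, and $\ell_N\to0$ as $N\to\infty$.
\end{proof}

\begin{theorem}\label{T:nec}
The spacer sequence of a mixing rank one transformation is uniformly ergodic.
\end{theorem}
\begin{proof}
For fixed $n$ and $k$, \eqref{E:diff} shows that no value occurs more than
$p_nr_n$ times among the $s_{n,i}^{(k)}$. For $g\in L^2_0$, Lemma~\ref{L:BH}
therefore gives
\begin{equation}\label{E:conv}
\epsilon_n(g)^2\le2Mp_n\|g\|_2^2+\sup_{t\ge M}|\langle U^tg,g\rangle| .
\end{equation}
Let $n\to\infty$, using Lemma~\ref{L:small}, and then let $M\to\infty$. We get
$\epsilon_n(g)\to0$, and Lemma~\ref{L:ue} applies.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{The Criterion.}
The two directions together are the main theorem of \cite{CS01}.
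\begin{theorem}[Creutz--Silva]\label{T:main}
For a rank one transformation $T$ with restricted growth, mixing is equivalent
to uniform ergodicity of the spacer sequence with respect to $T$.
\end{theorem}
\begin{proof}
Combine Theorems~\ref{T:suff} and~\ref{T:nec}.
\end{proof}
The stronger conclusion reached in \cite{CS01} also follows. The right side of
\eqref{E:rate} does not involve $f$, and the inequality holds for every
$f\in V_n$ with $|f|\le1$, since we may take $N=n$. Choose
$f=\sum_j\pm\chi_{I_{n,j}}$ with suitable signs, and approximate
$\chi_B-\mu(B)$ in $L^2$ by a multiple of $g$. Under the hypotheses of
Theorem~\ref{T:suff} this gives, for every measurable $B$,
\[
\max_{h_n\le t<h_{n+1}}\ \sum_{j=0}^{h_n-1}
\big|\mu(T^tI_{n,j}\cap B)-\mu(I_{n,j})\mu(B)\big|\to0,
\]
which is the property called \textbf{uniform mixing} there.
\end{paragr}

\section{Mixing without Restricted Growth}\label{S:general}

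\begin{paragr}\textbf{Averages over Windows.}
In general the distances $c_{n,i'}-c_{n,i}$ need not cluster around the
multiples of $w_n$, so we group them by size rather than by $i'-i$. The idea of
sorting into ranges that are short compared with $h_n$ is taken from the
slicings of \cite{CS10}, although the condition below is not the one stated
there. For a set $J$ of consecutive integers, let $D_n(J)$ be the set of pairs
$i<i'$ with $c_{n,i'}-c_{n,i}\in J$, and put
\[
\epsilon_n^*(g)=\sup_{\#J\le h_n}
\Big\|\frac1{r_n}\sum_{(i,i')\in D_n(J)}U^{c_{n,i'}-c_{n,i}}g\Big\|_2 .
\]
The numbers $c_{n,i'}$ are at least $h_n$ apart. So if $\#J\le h_n$, each $i$
has at most one partner $i'$, and $\#D_n(J)\le r_n$.
\end{paragr}

\begin{paragr}\textbf{A General Criterion.}
\begin{theorem}
A rank one transformation of a probability space with $r_n\to\infty$ is mixing
if and only if $\epsilon_n^*(g)\to0$ for every $g\in L^2_0$.
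\end{theorem}
\begin{proof}
By Lemma~\ref{L:BH}, inequality \eqref{E:conv} also holds for $\epsilon_n^*$.
With Lemma~\ref{L:small} this proves ``only if''.

Conversely, take $f$ and $g$ as in \S\ref{S:corr}, with $g$ of mean zero, and
fix integers $t\ge0$ and $L\ge1$. Only pairs whose distance lies in
$[t-h_n,t+h_n)$ contribute in Lemma~\ref{L:rec}, and there are at most $2r_n$
of them. Divide this interval into $2L$ half-open pieces of length $h_n/L$. Let
$J$ be the set of integers in one piece, so that $\#J\le h_n$. If $J$ is
nonempty, choose $a\in J$ and apply Lemma~\ref{L:avg} to the integers
$c_{n,i'}-c_{n,i}-a$ for $(i,i')\in D_n(J)$, with $m=t-a$ and
$d=\lfloor h_n/L\rfloor$. The piece contributes at most
$\epsilon_n^*(g)+4\,\#D_n(J)/(Lr_n)$ in absolute value. Summing over the pieces
and taking the supremum over $t$,
\[
\Delta_n\le2L\,\epsilon_n^*(g)+\frac8L .
\]
Letting $n\to\infty$ and then $L\to\infty$ gives $\Delta_n\to0$. Mixing follows
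from Lemma~\ref{L:two} and density.
\end{proof}
\end{paragr}

\end{document}
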